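\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}{Construction}

\newcommand{\sat}{\mathsf{sat}}
\newcommand{\wel}{\mathsf{welfare}}
\newcommand{\util}{\mathcal{U}}
\newcommand{\MW}{\textsc{Max-Welfare CSM}}
\newcommand{\MF}{\textsc{Max-Full CSM}}
\newcommand{\probdef}[3]{\par\smallskip\noindent
\begin{tabular}{@{}l@{\ }p{.8\textwidth}@{}}
\multicolumn{2}{@{}l}{#1}\\
\emph{Input:} & #2\\
\emph{Question:} & #3
\end{tabular}\par\smallskip}

\title{Fractional Matchings under Strict Preferences:\\ Hardness from a Single Gadget}
\author{Claude}
\date{Autonomous unpublished manuscript}

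\begin{document}
\maketitle

\begin{abstract}
Chen, Roy, and Sorge proved that maximizing social welfare over cardinally stable fractional matchings is NP-hard even in marriage markets without ties. By a second reduction, they proved the same for maximizing the number of fully matched agents. We derive both theorems from one short reduction from \textsc{3-SAT}, built from a single gadget. In the resulting markets, the two satisfaction values on every edge are positive integers that sum to $100$, and every agent has at most four acceptable partners. The result on welfare extends to complete preferences.
\end{abstract}

\section{Introduction}

{\centering ``Half a loaf is better than none.''\par}
\smallskip

In a \emph{fractional matching}, agents may divide their time among several partners. Each agent has a numerical \emph{satisfaction} with each acceptable partner, and her \emph{utility} is the time-weighted sum of these numbers. The matching is \emph{cardinally stable} if no two agents would both gain by spending all their time together. Sharing can raise the \emph{social welfare}, the sum of all utilities, above that of every stable integral matching~\cite{CFKV}.

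Sharing also makes optimization harder. In a marriage (bipartite) market without ties, a stable integral matching of maximum welfare can be computed in polynomial time~\cite{ILG}. Chen, Roy, and Sorge~\cite{CRS} showed that the fractional problem is NP-hard in such markets, which settled a question of Caragiannis et al.~\cite{CFKV}.

The reason can be seen with the six agents of Figure~\ref{fig:gadget}.

\begin{figure}[ht]
\centering
\begin{minipage}{.5\linewidth}
\centering
\begin{tikzpicture}[>=stealth,
  ag/.style={circle,draw,inner sep=1pt,minimum size=6.5mm},
  lb/.style={fill=white,inner sep=1.5pt,font=\small}]
\node[ag] (h) at (0,0) {$h$};
\node[ag] (g) at (5.7,0) {$g$};
\foreach \i/\y in {1/1,2/-1}{
  \node[ag] (b\i) at (1.9,\y) {$b_{\i}$};
  \node[ag,fill=black!12] (a\i) at (3.8,\y) {$a_{\i}$};
  \draw[->] (h) -- node[lb]{\i} (b\i);
  \draw[->] (b\i) -- node[lb]{\i} (a\i);
  \draw[->] (a\i) -- node[lb]{\i} (g);
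}
\draw[->] (g) -- node[lb]{1} (h);
\end{tikzpicture}
\end{minipage}%
\begin{minipage}{.4\linewidth}
\[
\begin{array}{r@{\;}l}
g\colon & h\succ a_2\succ a_1,\\
h\colon & b_1\succ b_2\succ g,\\
a_i\colon & g\succ b_i,\\
b_i\colon & a_i\succ h.
\end{array}
\]
\end{minipage}
\caption{Left: The gadget of order two, with its ports shaded. An arc with label $\ell$ is an edge that is worth $100-\ell$ to its tail and $\ell$ to its head. Right: The resulting rankings.}
\label{fig:gadget}
\end{figure}

Give the values $\frac45,\frac15,\frac45$ to the three edges of the upper path, $\frac1{10},\frac9{10},\frac1{10}$ to those of the lower path, and $\frac1{10}$ to $\{g,h\}$. Everyone then spends at least a tenth of her time with a partner worth at least $98$ to her, and so has utility at least $9.8$. Since every edge is worth at most $2$ to one of its endpoints, this matching is stable. It gives $a_1$ utility $79.4$. Exchanging the roles of the two paths yields a stable matching that gives $a_2$ utility $78.8$. However, $a_1$ and $a_2$ cannot both get more than $50$, because one of them receives at most half of $g$.

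Thus two agents on the same side of the market compete, and we are free to choose the loser. Among stable integral matchings there is no such competition, as one of them is best for a whole side~\cite{GS}. Choosing one loser out of two will encode a variable, and choosing one out of three will encode a clause.

\paragraph{Our contribution.}
We give a new, self-contained proof of the two NP-completeness theorems of Chen et al.~\cite{CRS} on cardinal stability (Theorem~\ref{thm:main}). It rests on two observations.
\begin{enumerate}
\item[(1)] If every edge has an endpoint who values it very little, then a small share of a good partner keeps that endpoint from blocking. One inequality therefore verifies stability for all edges inside all gadgets.
\item[(2)] If the two satisfactions on every edge have the same sum, then welfare is proportional to the size of the matching. Both objectives then lead to the question of whether some stable matching is perfect. We need no estimates of lost welfare, no rounding of matching values, and no gadget that counts.
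\end{enumerate}
Table~\ref{tab:compare} compares the two proofs. Like the original, ours also covers complete preferences with positive values (Corollary~\ref{cor:complete}). We do not revisit the results of~\cite{CRS} on ordinal stability or on parameterized complexity.

\begin{table}[ht]
\centering
\begin{tabular}{@{}lll@{}}
\toprule
 & Chen et al.~\cite{CRS} & This paper\\
\midrule
reductions & two, from \textsc{Independent Set} & one, from \textsc{3-SAT}\\
gadgets & edge, vertex (two kinds), selector & one, of order $2$ or $3$\\
satisfaction values & grow with the instance & $1,\dots,99$\\
degree (welfare) & at most $5$ & at most $4$\\
degree (fully matched) & unbounded & at most $4$\\
\bottomrule
\end{tabular}
\caption{Hardness proofs for marriage markets without ties.}
\label{tab:compare}
\end{table}

\paragraph{Related work.}
Caragiannis et al.~\cite{CFKV} initiated the computational study of cardinally stable fractional matchings. They proved NP-hardness and inapproximability of welfare maximization when ties are allowed. Narang and Narahari~\cite{NN} observed that, even without ties, there need not be a stable fractional matching that is best for a whole side.

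The closest work is that of Chen et al.~\cite{CRS}, whose proof is the only earlier one we know for strict preferences. We keep two of its ideas. First, gadgets communicate through edges that are meant to stay unused and only threaten to block. Second, their edge gadget already contains two agents on the same side who cannot both be content, and its inner edges have a constant sum of satisfactions. We obtain this competition from directed cycles, which work equally well for three agents, and we extend the constant sum to the whole market.

The layout of our reduction is that of the textbook reduction from \textsc{3-SAT} to \textsc{Vertex Cover}~\cite{GJ}. Without the edge $\{g,h\}$, our gadget of order three has the same underlying graph as the clause gadget of Bir\'o, Manlove, and Mittal~\cite{BMM} for almost stable integral matchings, which was recently reused by Glitzner and Manlove~\cite{GM}.

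\section{Preliminaries}

We write $[z]$ for $\{1,\dots,z\}$ and follow the terminology of~\cite{CRS}.

\paragraph{Markets and matchings.}
A \emph{market} $(G,\sat)$ consists of a graph $G=(V,E)$, whose vertices are called \emph{agents}, and a function $\sat\colon V\times V\to\mathbb{Q}_{\ge0}$. The edges are exactly the pairs $\{u,v\}$ with $\sat(u,v)+\sat(v,u)>0$. Preferences are \emph{strict} if no agent has the same satisfaction with two of her neighbors.

A (fractional) \emph{matching} is a function $M\colon E\to\mathbb{R}_{\ge 0}$ with $\sum_u M(v,u)\le1$ for every agent $v$. Here $M(v,u)$ stands for $M(\{v,u\})$, and $u$ ranges over the neighbors of $v$. Agent $v$ is \emph{fully matched} if equality holds, and $M$ is \emph{perfect} if all agents are fully matched.

\begin{definition}[Utility, welfare, and stability]
For a matching $M$, let
\[
\util_M(v)=\sum_u \sat(v,u)\,M(v,u)
\qquad\text{and}\qquad
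\wel(M)=\sum_{v\in V}\util_M(v).
\]
An edge $\{u,v\}$ \emph{blocks} $M$ if $\util_M(u)<\sat(u,v)$ and $\util_M(v)<\sat(v,u)$. A matching that no edge blocks is a \emph{cardinally stable matching}, or \emph{CSM}.\hfill$\diamond$
\end{definition}

\subsection{Computational problems}

We consider the following two problems.

\probdef{\MW}{A market and a rational number $\gamma\ge 0$.}{Is there a CSM $M$ with $\wel(M)\ge\gamma$?}
\probdef{\MF}{A market and an integer $\tau\ge 0$.}{Is there a CSM with at least $\tau$ fully matched agents?}

Membership in NP is known~\cite{CFKV,CRS}; we recall the argument.

\begin{proposition}\label{prop:np}
Both problems belong to NP.
\end{proposition}
\begin{proof}
For each edge $\{u,v\}$, guess one of the inequalities $\util_M(u)\ge\sat(u,v)$ and $\util_M(v)\ge\sat(v,u)$. For \MF, also guess $\tau$ agents who are to be fully matched. All requirements on $M$ are now linear, so their feasibility can be decided in polynomial time.
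\end{proof}

We reduce from \textsc{3-SAT}, which is NP-complete~\cite{GJ}. For us, a clause is a list of three literals, and repetitions are allowed and counted. The next lemma is a variant of the standard copying argument (see Tovey~\cite{Tovey}). It serves only to keep degrees and satisfaction values small.

\begin{lemma}\label{lem:sat}
\textsc{3-SAT} remains NP-hard if every literal occurs at most twice.
\end{lemma}
\begin{proof}
For each variable $x$ with $d\ge1$ occurrences, take copies $x_1,\dots,x_{2d}$ and use $x_{2j}$ in place of $x$ in its $j$th occurrence. Force the copies to be equal by adding $\neg x_j\vee x_{j+1}$ for $j\in[2d]$, where $x_{2d+1}=x_1$. In each added clause, write the literal of odd index twice. A literal of odd index now occurs exactly twice. A literal of even index occurs once in the added clauses and at most once elsewhere.
\end{proof}

\section{Hardness results}

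We describe markets by labeled arcs. An \emph{arc} $u\xrightarrow{\ell}v$, where $0<\ell<50$, is an edge $\{u,v\}$ with
\[
\sat(u,v)=100-\ell\qquad\text{and}\qquad\sat(v,u)=\ell .
\]

\begin{construction}[Gadget of order $r\in\{2,3\}$]\label{cons:gadget}
The agents are $g$, $h$, and $a_i,b_i$ for $i\in[r]$. The arcs are
\[
g\xrightarrow{1}h
\qquad\text{and}\qquad
h\xrightarrow{i}b_i\xrightarrow{i}a_i\xrightarrow{i}g\quad(i\in[r]);
\]
see Figure~\ref{fig:gadget}. The gadget is bipartite, with \emph{port side} $\{h,a_1,\dots,a_r\}$ and \emph{inner side} $\{g,b_1,\dots,b_r\}$. We call $a_1,\dots,a_r$ its \emph{ports}. When a gadget is part of a market, every further edge that touches it joins one of its ports to an agent outside the gadget.\hfill$\diamond$
\end{construction}

The gadget has two properties: a perfect matching always leaves some port with low utility, and we can choose a single port to be the only such port.

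\begin{lemma}\label{lem:loser}
Let $M$ be a perfect matching of a market that contains a gadget of order $r$. Then some port of this gadget has utility at most $100/r+3$.
\end{lemma}
\begin{proof}
The $r+1$ agents of the inner side are fully matched, and all their neighbors are among the $r+1$ agents of the port side. They thus use up the whole capacity of the port side, so $M$ vanishes on the edges that leave the gadget. The ports share $g$, so $M(a_i,g)\le 1/r$ for some $i$. For this $i$,
\[
\util_M(a_i)=(100-i)\,M(a_i,g)+i\,M(a_i,b_i)\le 100/r+3.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:choice}
For each $c\in[r]$, the gadget of order $r$ has a perfect matching under which every agent has utility greater than $3$ and every port other than $a_c$ has utility at least $77.6/(r-1)$.
\end{lemma}
\begin{proof}
Let $t_c=\frac1{10}$ and $t_i=\frac{4}{5(r-1)}$ for $i\ne c$, so that $\sum_i t_i=\frac9{10}$. Then
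\[
M(g,h)=\tfrac1{10},\qquad M(h,b_i)=M(a_i,g)=t_i,\qquad M(b_i,a_i)=1-t_i\qquad(i\in[r])
\]
defines a perfect matching. Every arc has matching value at least $\frac1{10}$ and is worth at least $97$ to its tail. Every agent is the tail of some arc, so all utilities are at least $9.7$. For $i\neq c$, the arc from $a_i$ to $g$ gives $\util_M(a_i)\ge 97\,t_i=77.6/(r-1)$.
\end{proof}

It remains to connect the gadgets by edges whose values lie between the bounds of the two lemmas.

\begin{theorem}\label{thm:main}
\MW{} and \MF{} are NP-complete for bipartite graphs with strict preferences. This holds even if every agent has at most four neighbors and the two satisfactions on every edge are positive integers with sum $100$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:np}, we only need to show hardness. Let $\varphi$ be a formula as in Lemma~\ref{lem:sat}. We build a market $(G,\sat)$, $G=(V,E)$, in linear time as follows.
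\begin{itemize}
\item For each variable $x$, take a gadget of order two. Its ports represent the literals $x$ and $\neg x$.
\item For each clause, take a gadget of order three. Its ports represent the three positions of the clause.
\item For each occurrence of a literal $\lambda$, add an arc, called a \emph{link}, from the port of $\lambda$ to the port of the position where it occurs. The label is $37$ for the first occurrence of $\lambda$ and $38$ for the second.
\end{itemize}
The graph is bipartite: one class consists of the port sides of the variable gadgets and the inner sides of the clause gadgets. Every degree is at most four. Preferences are strict because, at each agent, the incoming arcs have distinct labels, the outgoing arcs have distinct labels, and all labels are below $50$.

Set $\gamma=50|V|$ and $\tau=|V|$. Every matching $M$ satisfies
\begin{equation}\label{eq:welfare}
\wel(M)=100\sum_{e\in E}M(e)\le 50|V|,
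\end{equation}
with equality exactly if $M$ is perfect. So both problems ask for a perfect CSM, and we show that one exists if and only if $\varphi$ is satisfiable. The numbers involved are the following.
\begin{center}
\begin{tabular}{@{}lccc@{}}
\toprule
 & bound of Lemma~\ref{lem:loser} & worth of a link & bound of Lemma~\ref{lem:choice}\\
\midrule
port of a literal ($r=2$) & $53$ & $62$ or $63$ & $77.6$\\
port of a position ($r=3$) & $36\frac13$ & $37$ or $38$ & $38.8$\\
\bottomrule
\end{tabular}
\end{center}

For the ``if'' direction, fix a satisfying assignment. In each variable gadget, mark the port of the false literal. In each clause gadget, mark the port of one position that holds a true literal. Then no link joins two marked ports. Match each gadget as in Lemma~\ref{lem:choice}, with the marked port as $a_c$, and give all links value zero. This matching is perfect. An arc inside a gadget does not block, since it is worth at most $3$ to its head. A link does not block either, since it has an unmarked endpoint, whose utility exceeds what the link is worth to her.

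For the ``only if'' direction, let $M$ be a perfect CSM. In each gadget, mark one port given by Lemma~\ref{lem:loser}. A marked port has less utility than any of her links is worth to her. As $M$ is stable, no link joins two marked ports. Set each variable so that the literal of its marked port is false. In each clause, the marked position is linked to an unmarked literal port, so it holds a true literal. Hence $\varphi$ is satisfied.
\end{proof}

The same markets also handle complete preferences.

\begin{corollary}\label{cor:complete}
\MW{} is NP-complete for complete bipartite graphs with strict preferences in which both satisfactions on every edge are positive.
\end{corollary}
\begin{proof}
Take the market above and identify $V$ with $[N]$. For all non-adjacent agents $u,v$ in different classes, add the edge $\{u,v\}$ with $\sat(u,v)=v/(N+1)$ and $\sat(v,u)=u/(N+1)$. The new values are below $1$, so preferences stay strict. Keep $\gamma=50N$.

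If $\varphi$ is satisfiable, then the perfect CSM built above has welfare $\gamma$ and gives everyone utility greater than $3$, so no new edge blocks it. Conversely, the satisfactions on a new edge sum to less than $100$. As in~\eqref{eq:welfare}, a CSM with welfare at least $\gamma$ must therefore be perfect and vanish on the new edges. It is then a perfect CSM of the original market, so $\varphi$ is satisfiable.
\end{proof}

\noindent\textbf{Remark.}
For \MF, the markets of Corollary~\ref{cor:complete} are easy. There, a stable integral matching~\cite{GS} covers the smaller class, and no fractional matching has more fully matched agents.

\section{Conclusion and outlook}

Under cardinal stability, several agents on one side can be made to compete for shares of a common favorite, while small shares of good partners prevent all blocking within their gadget. This alone makes both optimization problems NP-hard without ties.

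Our markets have bounded satisfaction values and a constant sum on every edge, so they say little about large approximation factors. It would be interesting to know whether a similar gadget can carry the strong inapproximability results of Caragiannis et al.~\cite{CFKV} over to strict preferences.

\end{document}
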